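\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\dstat}{\mathrm{n}}
\newcommand{\dseq}{\mathrm{d}}
\newcommand{\tset}{\mathscr{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The height of a random node]{A counting proof of universal height bounds for a random node of a random tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the tail bounds of Addario-Berry,
Brandenberger, Hamdan and Kerriou for the height of a uniform node in a uniform
plane tree with given degree statistics. The proof rests on two counting
arguments: one contracts a path, and the other changes one entry of a sequence.
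It improves their stretched exponential bound to the bound $(1+x)e^{-x}$, which
is asymptotically attained.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

The subject of this note is the distance from the root to a typical node in a
random tree with prescribed degrees. We reprove the main theorem of \cite{ABHK}
by elementary counting, and obtain a stronger bound in doing so.

All our trees are finite, rooted and \emph{plane}, meaning that siblings are
ordered. The \emph{degree} of a node is the number of its children, and the
\emph{height} $|v|$ of a node $v$ is its distance from the root. A tree has
\emph{degree statistics} $\dstat=(\dstat(c),c\ge0)$ if it has $\dstat(c)$ nodes
of degree $c$ for each $c$. Let $\tset_\dstat^\bullet$ be the set of pairs
$(t,v)$ in which $t$ is such a tree and $v$ is one of its nodes. Put
\[
|\dstat|_1=\sum_{c\ge0}c\,\dstat(c),\qquad
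|\dstat|_2^2=\sum_{c\ge0}c^2\,\dstat(c),\qquad
L=\frac{|\dstat|_1}{(|\dstat|_2^2-\dstat(1))^{1/2}}\,.
\]
We assume that $|\dstat|_1\ge1$, which excludes only the one-node tree. If the
denominator of $L$ vanishes, the tree is a path and we set $L=\infty$. Here is
the theorem in question, \cite[Theorem~1.1]{ABHK}.

\begin{thm}\label{thm:main}
Let $(T,V)$ be uniformly distributed on $\tset_\dstat^\bullet$. For every
$\beta>17^{3/2}$,
\begin{equation}\label{eq:first}
\p{|V|>\beta L}\le
\exp\Big(-\frac{\beta^{1/3}L}{3}\Big)+2\exp\Big(-\frac{\beta^{2/3}}{24}\Big).
\end{equation}
If $\dstat(1)=0$, then for every $\ell\ge1$,
\begin{equation}\label{eq:second}
\p{|V|\ge\ell}\le\exp\Big(-\frac{\ell^2}{2|\dstat|_1}\Big).
\end{equation}
\end{thm}

We prove \eqref{eq:first} in the following stronger form.

\begin{thm}\label{thm:sharp}
Let $(T,V)$ be uniformly distributed on $\tset_\dstat^\bullet$, and put
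$a=(|\dstat|_2^2-|\dstat|_1)^{1/2}/|\dstat|_1$. For every integer $k\ge0$,
\begin{equation}\label{eq:sharp}
\p{|V|>k}\le(1+ak)\,e^{-ak}.
\end{equation}
Consequently, $\p{|V|>\beta L}\le e^{-\beta/4}$ for every $\beta\ge8$.
\end{thm}

\subsection{Discussion}
The proof in \cite{ABHK} starts from the formula for the number of forests with
given degrees, and represents $|V|$ by a randomly stopped size-biased ordering
of the degrees. It then embeds that ordering in a Poisson process, following
Camarri and Pitman \cite{CP}, and gives separate estimates according to the
size of the largest degree. Marzouk \cite[Proposition~5]{Marzouk} proves an
exponential tail bound by combining a spinal decomposition with concentration
inequalities for the {\L}ukasiewicz path. A third approach uses the
Foata--Fuchs bijection \cite{FF}, which turns the height of a leaf into the
time of the first repeat in a random sequence. Blanc-Renaudie \cite{BR} and
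Addario-Berry and Donderwinkel \cite{AD} use it for the harder problem of
bounding the height of the whole tree. The argument below needs no coding of
trees, auxiliary process, concentration inequality or distinction between large
and small degrees, and it quotes no enumeration formula.

Both of its ingredients have precedents, although we prove them from scratch.
Proposition~\ref{prop:law} can also be obtained by summing
\cite[Corollary~3.2]{ABHK}, and the same kind of formula governs the birthday
problem without replacement \cite{SG}. Our proof of it uses contraction, a
classical device for counting trees; see \cite{Moon}.
Proposition~\ref{prop:switch} is essentially an inequality of Leckey and
Wormald \cite[Section~3.1]{LW} for random mappings. They use it to remove the
dependence on a starting vertex, and then estimate the tail by Poisson
approximation. Our observation is that this inequality, summed over the nodes,
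already gives a lower bound on $\p{|V|=k\mid |V|\ge k}$ that is strong enough
to finish the proof. The product formula \eqref{eq:product} is an averaged form
of the stopping rule in \cite[Proposition~2.1]{ABHK}, and our deduction of
\eqref{eq:second} from it follows the corresponding step of that paper. The
function $(1+x)e^{-x}$ also appears in Wiener's bound for the birthday problem
with independent samples \cite{Wiener}.

That function cannot be lowered at any $x>0$ in \eqref{eq:sharp}. Indeed,
consider trees with $n$ nodes, of which one has degree
$D=\lfloor\sqrt n\rfloor$, $D$ are leaves, and the rest have degree one. Then
$a\sim D/n$, and for $k\sim x/a$ Proposition~\ref{prop:law} gives
\[
\p{|V|\ge k}
=\Big(1+\frac{kD}{n-D-k}\Big)\prod_{j=0}^{k-1}\Big(1-\frac{D+1}{n-j}\Big)
\longrightarrow(1+x)e^{-x}\qquad(n\to\infty).
\]

In \cite{ABHK}, Theorem~\ref{thm:main} is applied to Bienaym\'e trees and
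simply generated trees by means of separate estimates on their degree
statistics, which we do not revisit. We note only that, by
Theorem~\ref{thm:sharp} and a union bound over its $n$ nodes, $T$ has height
greater than $\beta L$ with probability at most $ne^{-\beta/4}$ for
$\beta\ge8$. This step therefore costs a factor $\log n$ in place of the factor
$\log^3n$ in \cite{ABHK}.

\subsection{Notation}
We write $n=\sum_c\dstat(c)$ for the number of nodes, $m=n-1=|\dstat|_1$ for
the number of edges, and $[n]=\{1,\ldots,n\}$. Fix a list
$\dseq=(d_1,\ldots,d_n)$ in which each $c\ge0$ occurs $\dstat(c)$ times, and let
\[
s=\Big(\sum_{i\in[n]}d_i(d_i-1)\Big)^{1/2}.
\]
Then $\sum_i d_i=m$ and $a=s/m\le1$.

\section{\bf An overview of the proof}\label{sec:overview}

In this section we state the two counting facts and deduce both theorems from
them.

\subsection{\bf Chains and the height of the marked node}
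A \emph{slot} is a pair $(i,j)$ with $i\in[n]$ and $1\le j\le d_i$, and its
\emph{owner} is $i$. It stands for the position of the $j$th child of node $i$.
There are $m$ slots. A \emph{$k$-chain} is a sequence of $k$ slots with
distinct owners. Let $c_k$ be the number of $k$-chains, so that $c_0=1$ and
$c_1=m$.

\begin{prop}\label{prop:law}
For $0\le k\le m$, we have $\p{|V|\ge k}=c_k\,(n-k)!/n!$.
\end{prop}

When $c_k>0$, let $\pi_k(i)$ be the proportion of $k$-chains that contain a
slot owned by $i$. Note that $\sum_i\pi_k(i)=k$, and that $\pi_k(i)=0$ if
$d_i=0$.

\begin{prop}\label{prop:switch}
If $k\ge1$, $c_k>0$ and $d_i\ge1$, then
\[
\pi_k(i)\ge\frac{kd_i}{m+k(d_i-1)}\,.
\]
\end{prop}

\subsection{\bf Moving from chains to tail bounds}
A $j$-chain whose set of owners is $S$ can be extended by one further slot in
exactly $m-\sum_{i\in S}d_i$ ways. If $c_j>0$, averaging over all $j$-chains
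gives
\[
\frac{c_{j+1}}{c_j}=m-\sum_i d_i\pi_j(i)=(n-j)-(1+b_j),
\qquad\text{where}\quad b_j=\sum_i(d_i-1)\pi_j(i)\ge0 .
\]
Suppose that $\p{|V|\ge k}>0$. Then $k\le m$, and Proposition~\ref{prop:law}
shows that $c_0,\ldots,c_k$ are positive and that
\begin{equation}\label{eq:product}
\p{|V|\ge k}=\prod_{j=0}^{k-1}\Big(1-\frac{1+b_j}{n-j}\Big)
\le\exp\Big(-\sum_{j=0}^{k-1}\frac{1+b_j}{n-j}\Big).
\end{equation}
Both theorems now follow from lower bounds on $b_j$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\p{|V|\ge k+1}>0$. Let $1\le j\le k$. Since
$0\le d_i-1\le s$ whenever $d_i\ge1$, Proposition~\ref{prop:switch} gives
\[
b_j\ge\sum_i\frac{j\,d_i(d_i-1)}{m+js}=\frac{js^2}{m+js}\,.
\]
As $n-j\le m$ and $u\mapsto u/(1+u)$ is increasing, it follows that
\[
\frac{1+b_j}{n-j}\ge\frac{b_j}{m}\ge a\cdot\frac{aj}{1+aj}
\ge\int_{a(j-1)}^{aj}\frac{u}{1+u}\,\mathrm{d}u .
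\]
These integrals, for $1\le j\le k$, sum to $ak-\log(1+ak)$. Applying
\eqref{eq:product} with $k+1$ in place of $k$ proves \eqref{eq:sharp}.

For the last assertion we may assume that $L<\infty$. Since $d^2\le2d(d-1)$ for
$d\ge2$, we have $|\dstat|_2^2-\dstat(1)\le2s^2$, that is, $aL\ge1/\sqrt2$. Let
$\beta\ge8$ and $x=a\lfloor\beta L\rfloor$. Then
$x\ge\beta/\sqrt2-1\ge\beta/2\ge4$, so $1+x\le1+x/2+x^2/8\le e^{x/2}$. By
\eqref{eq:sharp},
\[
\p{|V|>\beta L}=\p{|V|>\lfloor\beta L\rfloor}\le e^{-x/2}\le e^{-\beta/4}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta>17^{3/2}$ then $\beta\ge8$ and $\beta/4\ge\beta^{2/3}/24$, so
\eqref{eq:first} follows from Theorem~\ref{thm:sharp}.

Now suppose that $\dstat(1)=0$, and let $k=\lceil\ell\rceil$. We may assume
that $\p{|V|\ge k}>0$. Every owner of a slot has degree at least two, so
$b_j\ge\sum_i\pi_j(i)=j$ for $0\le j<k$. By \eqref{eq:product},
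\[
\p{|V|\ge\ell}=\p{|V|\ge k}\le\exp\Big(-\frac{k(k+1)}{2n}\Big)
\le\exp\Big(-\frac{k^2}{2m}\Big),
\]
where the last step uses that $(k+1)/(m+1)\ge k/m$ for $k\le m$. Since
$k\ge\ell$, this proves \eqref{eq:second}.
\end{proof}

\section{\bf Proof of Proposition~\ref{prop:law}}\label{sec:law}

Let $\dseq=(d_1,\ldots,d_n)$ be any list of non-negative integers with sum
$n-1$, where now $n=1$ is allowed. A \emph{$\dseq$-tree} is a plane tree whose
nodes are labelled bijectively by $[n]$ so that node $i$ has degree $d_i$. We
say that the $j$th child of node $i$ \emph{fills} the slot $(i,j)$.

\begin{lem}\label{lem:count}
There are $(n-1)!$ $\dseq$-trees. For $0\le k\le n-1$, the number $N_k$ of
pairs $(t,v)$, where $t$ is a $\dseq$-tree and $v$ is a node of $t$ with
$|v|\ge k$, equals $c_k\,(n-k)!$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and
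$1\le k\le n-1$. If $|v|\ge k$, then the last $k$ edges of the path from the
root to $v$ determine the unique $k$-chain $((i_1,j_1),\ldots,(i_k,j_k))$ such
that, with $i_{k+1}=v$,
\begin{equation}\label{eq:path}
i_{r+1}\text{ fills the slot }(i_r,j_r)\quad\text{for }1\le r\le k .
\end{equation}
There are $c_k\,(n-k)$ ways to choose a $k$-chain and a node $v$ that is not
one of its owners. We fix such a choice and count the $\dseq$-trees satisfying
\eqref{eq:path}.

Merge $i_1,\ldots,i_{k+1}$ into a single node, and give it all their slots
other than the $k$ slots of the chain, in lexicographic order. This leaves
$n-k$ nodes and $n-k-1$ slots. Number the nodes in some fixed way, and let
$\dseq'$ be their list of degrees. Contracting the path in \eqref{eq:path} is a
bijection from the $\dseq$-trees satisfying \eqref{eq:path} to the
$\dseq'$-trees. Its inverse expands the merged node into the path, puts $i_1$
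where the merged node was, and returns each slot of the merged node, with the
subtree hanging from it, to its original owner. By induction there are
$(n-k-1)!$ $\dseq'$-trees, so
\[
N_k=c_k\,(n-k)\,(n-k-1)!=c_k\,(n-k)!\,.
\]

In particular $N_1=(n-1)\,(n-1)!$. Every $\dseq$-tree has $n-1$ nodes of
positive height, so there are $(n-1)!$ $\dseq$-trees. Hence also $N_0=n!$,
which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
Every plane tree with degree statistics $\dstat$ can be labelled as a
$\dseq$-tree in exactly $\prod_{c\ge0}\dstat(c)!$ ways. Therefore
$\p{|V|\ge k}=N_k/N_0=c_k\,(n-k)!/n!$.
\end{proof}

\section{\bf Proof of Proposition~\ref{prop:switch}}\label{sec:switch}

Let $B$ be the set of $k$-chains that contain a slot owned by $i$, and let $A$
be the set of all other $k$-chains. We count the pairs $(x,y)\in A\times B$
that differ in exactly one position.

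Each $x\in A$ lies in exactly $kd_i$ such pairs, since any of its $k$ entries
may be replaced by any of the $d_i$ slots of $i$. Each $y\in B$ lies in at most
$m-k$ such pairs, since its unique entry owned by $i$ must be replaced by one
of the $m-k$ slots that do not occur in $y$. Thus $kd_i|A|\le(m-k)|B|$.
Dividing by $c_k$ gives
\[
kd_i\,\big(1-\pi_k(i)\big)\le(m-k)\,\pi_k(i),
\]
which rearranges to the stated inequality. \qed

\end{document}
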